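# Dimers with Multiplicity: Facets from the Dual Variational Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the multinomial dimer model on the Aztec diamond has frozen regions for every finite multiplicity $N$, and that the frozen region at a corner has depth of order exactly $1/N$. This proves the planar case of a conjecture of Kenyon and Wolfram and gives the rate at which these facets disappear.

For $N\ge2$ the surface tension is unknown. We work with the function dual to the height function and use two barriers to make it affine near the corner. Freezing also holds on the lattice scale, with exponentially small failure probability. It persists for all log-concave edge weights.

## 1. Overview and Main Results

A random domino tiling of the Aztec diamond freezes near the four corners [JPS]. In the variational description of [CKP] these regions are *facets* of the limit shape. Facets are now well understood for periodic dimers [KO, ADPZ, BeBo, BB] and for square ice [A, BO]. All of these works rely on the exact solvability of the model. For general convex potentials one has a variational principle and strict convexity [Sh, LT], but these do not decide whether facets occur.

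The multinomial dimer model of Kenyon and Pohoata [KP] is a natural test case. Each vertex is covered $N$ times, and $N=1$ is the usual dimer model. Kenyon and Wolfram [KW] solved the limit $N\to\infty$. They found that its limit shapes have no facets, and that on the Aztec diamond the height function is bilinear. They conjectured that facets exist for every finite $N$ and shrink as $N\to\infty$ [KW, §1.4]. We know of no earlier proof of a facet for any $N\ge2$.

We prove the conjecture for the planar Aztec diamond and find the scale. Take the side of the diamond to be $1$.

- The limit shape is frozen within distance $c/N$ of each corner.
- The corner facet contains no point at distance $C/N$ or more from both adjacent sides.
- Within distance $c/N$ of the corner all dimers are parallel with probability exponentially close to one.

Here $c$ and $C$ are absolute constants. Frozen corners also exist when the multinomial weight is replaced by any log-concave edge weight. The precise statements are Theorems 1–3 in Section 2.

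Our starting point is the duality of Bobenko and Bobenko [BB]. They pair the height function with a function $g$ that minimizes the *magnetic tension*, the integral of the Ronkin function. They certify a frozen region by extending $g$ into it along tangent planes, so that its rotated gradient stays in a component of the complement of the amoeba. A related extension appears in [ADPZ], and for $N=\infty$ the function $g$ is the limiting gauge function of [KW].

In [BB] the function $g$ is computed on a Riemann surface. No such formula is available here, so we bound $g$ by comparison and then cut it off by planes with frozen slopes. Section 3 collects what we need about the surface tension. Section 4 follows the height function down to the scale $1/N$, where the approximation by $N=\infty$ breaks down. Section 5 builds a barrier that crosses this scale, and Section 6 produces the facet. Section 7 passes to the lattice.

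The conjecture of [KW] also covers dimensions $d\ge3$, which we do not treat. We do not determine the arctic curve, nor how far the corner facet extends along the sides.

## 2. The Multinomial Dimer Model

An *$N$-dimer cover* assigns integers $M_e\ge0$ to the edges of a graph so that they sum to $N$ at every vertex. The multinomial measure gives it probability proportional to $\prod_e 1/M_e!$.

**Paths and heights.** Fix a corner of the Aztec diamond of order $n$ and the brickwork that fits it. Contract each brickwork edge to a site $(a,b)\in\mathbb Z^2$. The other three edges at a white vertex become the steps $(0,1)$, $(-1,0)$ and $(-1,1)$, with multiplicities $M_1,M_2,M_3$. Put $k=M_1+M_2+M_3$ and $M_0=N-k$.

A cover is then a system of non-crossing paths in an $n\times n$ square. Its weight is proportional to the product over sites of
$$w_N=\frac{N!}{M_0!\,M_1!\,M_2!\,M_3!}\,N^{-k-M_3}.$$
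The last factor is a gauge, since $k+M_3$ is the total increment of $b-a$. Note that
$$w_N\le N^{-M_3},\qquad\text{with equality for }k\le1.\tag{1}$$
We also use the limiting weight $w_\infty=1_{M_3=0}/(M_1!\,M_2!)$.

The *height* of a face is the number of paths that separate it from the corner. For $1\le N\le\infty$ this is a gradient model with convex nearest-neighbour potentials.

**Surface tension and Ronkin function.** A translation invariant measure $\mu$ has slope
$$s=\big(\mu(M_1+M_3),\,\mu(M_2+M_3)\big)\in\Delta:=[0,N]^2$$
and an entropy per site $\operatorname{ent}(\mu)$. For $N=\infty$ we take $\Delta$ to be the closed quadrant. Define
$$\sigma(s)=\inf_{\mu\text{ of slope }s}\{-\mu(\log w_N)-\operatorname{ent}(\mu)\},\qquad \rho(\xi)=\sup_{s\in\Delta}\{\xi\cdot s-\sigma(s)\}.$$
We add a subscript $N$ when needed. For finite $N$ the function $\hat\sigma(s)=\sigma(s)-(s_1+s_2)\log N$ is invariant under all symmetries of the square $\Delta$.

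We use three known facts about convex nearest-neighbour potentials.

- **(F1)** The function $\sigma$ is convex and lower semicontinuous. In the interior of $\Delta$ it is strictly convex [Sh, Theorem 8.6.2]. There it also equals the limiting free energy of boxes whose boundary heights are pinned to a plane [Sh, Chapter 6].
- **(F2)** The height function is stochastically increasing in its boundary values [Sh, Chapter 8].
- **(F3)** For finite $N$ the rescaled height function satisfies a large deviation principle at speed $n^2$ in the uniform norm. Its rate function is $\int\sigma(\nabla h)$ up to normalization [Sh, Chapter 7], [LT].

**Limit shapes.** We rescale lengths and heights by $N/n$. The diamond becomes $Q=[0,N]^2$, so **unit length is a fraction $1/N$ of its side**. A *limit shape* is a minimizer of $\int_Q\sigma(\nabla h)$ subject to $\nabla h\in\Delta$ and $h=ab$ on $\partial Q$. Limit shapes are nonnegative and nondecreasing in $a$ and $b$. We do not need their uniqueness.

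**Theorem 1.** *There are absolute constants $c,C>0$ such that for every $N\ge1$ and every limit shape $h$:*

1. *$h=0$ on $[0,c]^2$.*
2. *$h(a,b)>0$ whenever $a,b\ge C$.*
3. *The set $\{\nabla h\in\partial\Delta\}$ occupies at most a fraction $C\sqrt{\log(2N)/N}$ of $Q$. The same holds for any set on which $\nabla h$ is constant.*

**Theorem 2.** *Fix $N$ and $c_1<c$. There is $c_2>0$ such that for large $n$, with probability at least $1-e^{-c_2n}$, no path enters the rescaled triangle $\{a+b\le c_1\}$. All dimers there are then parallel.*

**Theorem 3.** *Replace $1/M_e!$ by $u(M_e)$, where $u$ is positive and log-concave on $\{0,\dots,N\}$. Then part 1 of Theorem 1 and Theorem 2 remain true, with constants depending on $u$.*

Outside Section 7, the letters $c$ and $C$ denote absolute constants that may change from line to line.

## 3. Properties of the Surface Tension

For finite $N$ put
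$$\psi(x)=x\log x+(N-x)\log(1-x/N),\qquad \sigma^0(s)=\psi(s_1)+\psi(s_2).$$
Up to scaling and a linear term, $\sigma^0$ is the surface tension of [KW].

**Lemma 1.** *On $\Delta$ we have $|\sigma(s)-\sigma^0(s)|\le C\log(2+|s|)$.*

*Proof.* Let $p_i=M_i/N$ and $E(M)=N\sum_{i=0}^3p_i\log p_i+(k+M_3)\log N$. Then $w_Ne^{E}$ is the probability of $M$ under the multinomial law with parameters $(N,p)$. This is the most likely outcome. By Markov's inequality, half of the mass lies on at most $(2k+1)^3$ outcomes. Hence
$$0\le-\log w_N-E\le C\log(2+k).$$
The function $E$ is convex. By subadditivity of entropy, its minimum over real $M$ of slope $s$ is $\sigma^0(s)$.

Each of $M_1,M_2,M_3$ has mean at most $s_1+s_2$, so $\operatorname{ent}(\mu)\le C\log(2+|s|)$. Jensen's inequality now gives the lower bound on $\sigma$.

For the upper bound, take the constant real cover that attains the minimum. Add a uniform variable in $[0,1)$ to its height function and round down. The result is an invariant random cover with the same means, in which each $M_i$ takes at most two consecutive values. It satisfies $\mu(E)\le\sigma^0(s)+C$. ∎

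**Lemma 2.** *Let $1\le N\le\infty$. The function $\rho$ is finite, nonnegative, symmetric and nondecreasing in each variable. Moreover*
$$\rho(\xi)=0\ \text{ if }\ e^{\xi_1}+e^{\xi_2}+e^{\xi_1+\xi_2}\le1,\qquad \rho(m,m)>0\ \text{ if }\ m\ge-\tfrac13 .$$

*Proof.* The first statements are immediate from the definitions. Reveal the sites in order of increasing $b-a$. The value of $k$ at a site is determined by earlier sites. By (1),
$$\sum_{M_1+M_2+M_3=k}w_N\,e^{\xi_1(M_1+M_3)+\xi_2(M_2+M_3)}\le\big(e^{\xi_1}+e^{\xi_2}+e^{\xi_1+\xi_2}\big)^k .$$
If the right side is at most one, the chain rule for entropy and Gibbs' inequality give $\rho(\xi)\le0$.

For the last claim take widely separated paths. Build each one from pairs consisting of a step $(0,1)$ and a step $(-1,0)$, in independent random order. Every pair contributes $2m+\log2$, which is positive for $m\ge-\frac13$. ∎

**Lemma 3.** *The function $\rho_N$ is $C^1$ for $1\le N\le\infty$, and $\rho_N\to\rho_\infty$ locally uniformly.*

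*Proof.* Suppose $\partial\rho(\xi)$ contains a segment. Then $\sigma$ is affine on it, so by (F1) it lies in a side of $\Delta$. By symmetry we may assume that $\sigma$ has a subgradient at a point $(0,l+\theta)$, with $l$ an integer and $0<\theta<1$.

At this slope all paths are straight. By convexity of the potential, it is optimal for each row to carry $l$ or $l+1$ paths. Now keep $l$ straight paths in each row. Let the extra paths follow digital lines of small slope $\beta/\theta$, spaced $1/\theta>1$ rows apart. They change rows at a density $\beta$ of sites. Each change can be moved independently over a range $\epsilon/\beta$ without two extra paths meeting, where $\epsilon>0$ depends only on $\theta$. Thus
$$\sigma(\beta,l+\theta)\le\sigma(0,l+\theta)+O(\beta)-\beta\log(\epsilon/\beta).$$
This excludes a subgradient, so $\rho$ is $C^1$.

By convexity it remains to prove pointwise convergence. Let $\mu_N$ attain the supremum defining $\rho_N(\xi)$. We have
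$$w_N\le \frac{N^{-M_3}}{M_1!\,M_2!\,M_3!},\qquad \operatorname{ent}(\mu_N)\le C\log(2+\mu_N(k)),\qquad\rho_N\ge0 .$$
It follows that the means $\mu_N(\log M_i!)$ are bounded and $\mu_N(M_3)\to0$. Along a subsequence, $\mu_N$ converges together with its slope to a measure with $M_3=0$. Upper semicontinuity of the entropy and Fatou's lemma give $\limsup\rho_N\le\rho_\infty$.

Conversely, a pinned box in the model $N=\infty$ has finitely many configurations, and $w_N\to w_\infty$ on each of them. Independent copies of the box tile the plane. By (F1), $\limsup\sigma_N\le\sigma_\infty$ at rational interior slopes. Hence $\liminf\rho_N\ge\rho_\infty$. ∎

## 4. The Height Function for Large Multiplicity

Let $Q'=[0,N/2]^2$.

**Lemma 4.** *There is a limit shape $h_*$ with $h_*=ab$ on $\partial Q'$ and $\nabla h_*\in[0,N/2]^2$ in $Q'$.*

*Proof.* Add $\epsilon|s-(N/2,N/2)|^2$ to $\hat\sigma$. The minimizer $h$ is then unique and obeys the comparison principle. Uniqueness gives $h(a,b)=Nb-h(N-a,b)$ and $h(a,b)=h(b,a)$. Therefore $h=ab$ on $\partial Q'$. Comparison with planes gives
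$$\tfrac N2\big(a+b-\tfrac N2\big)\le h\le\tfrac N2\min(a,b)\quad\text{in }Q'.$$
Hence $h(a+\delta,b)\le h(a,b)+N\delta/2$ on the boundary of the rectangle where both points lie in $Q'$. By comparison this holds inside too. Argue likewise in $b$, and let $\epsilon\to0$ along a subsequence. ∎

Put $A=1+a$, $B=1+b$ and
$$\omega=A^{3/4}B+AB^{3/4},\qquad \nu=A^{-5/4}+B^{-5/4}.$$

**Proposition 5.** *For every limit shape $h$,*
$$\int_Q\nu\,\big(ab-\tfrac1{10}\omega-h\big)_+\le C,\qquad \int_{Q'}\nu\,\big(h_*-ab-\tfrac1{10}\omega\big)_+\le C .$$

*Proof.* We use a Stampacchia truncation with a sliding barrier. For $\tau\in[\frac1{20},\frac1{10}]$ let $\Phi=ab\pm\tau\omega$ and $\varphi_\tau=(\pm(h-\Phi))_+$. With the lower sign we work in $Q$. With the upper sign we work in $Q'$ and take $h=h_*$. In both cases $\varphi_\tau$ vanishes on the boundary.

On the support of $\varphi_\tau$ we have $0<\Phi_a<N$ and $\Phi_a\le2B$, and symmetrically for $\Phi_b$. For the upper sign this follows from $0<\omega_a\le2B$. For the lower sign it follows from $ab\ge\tau\omega\ge\tau A\omega_a$, which holds where $\Phi\ge0$. Since $\psi''(x)\ge1/x$ and $\omega_{aa}=-\frac3{16}A^{-5/4}B$, we get
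$$\mp\operatorname{div}\nabla\sigma^0(\nabla\Phi)\ge c\,\nu\tag{2}$$
there.

Write $\mathrm{Br}(x,x_0)=\psi(x)-\psi(x_0)-\psi'(x_0)(x-x_0)$. It is at least $x\log(x/x_0)-x+x_0$, and so at least $x/2$ when $x\ge4x_0$. The error of Lemma 1 at $\nabla h$ is therefore bounded by the Bregman terms $\mathrm{Br}$ plus $C\log(2+|\nabla\Phi|)$. This gives
$$\sigma(\nabla h)-\sigma(\nabla\Phi)\ge\nabla\sigma^0(\nabla\Phi)\cdot\nabla(h-\Phi)-C\log(A+B).$$
Integrate over $\{\varphi_\tau>0\}$. The left side has nonpositive integral because $h\mp\varphi_\tau$ is a competitor. By (2),
$$Y(\tau):=\int\nu\varphi_\tau\le C\int_{\{\varphi_\tau>0\}}\log(A+B).$$

For almost every $\tau$ we have $-Y'=\int_{\{\varphi_\tau>0\}}\nu\omega$, and $\nu\omega\ge\max(A,B)^{1/2}$. Splitting the integral at $\max(A,B)=R\ge1$ yields
$$Y\le CR^3+CR^{-1/4}|Y'|.$$
While $Y\ge2C$ we choose $CR^3=Y/2$ and find $-Y'\ge cY^{13/12}$. Thus $Y^{-1/12}$ grows at a fixed rate, and $Y(\frac1{10})$ is bounded by an absolute constant. ∎

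Since $h_*\ge h_*(2,2)$ on $[2,3]^2$, the second estimate gives
$$h_*(2,2)\le C\qquad\text{for }N\ge6.\tag{3}$$

*Proof of Theorem 1, parts 2 and 3.* If $h(R,R)=0$, then $h$ vanishes on $[0,R]^2$. For large $R$ the first integral in Proposition 5 is then at least $cR^{11/4}$. So $R\le C$, and part 2 follows by monotonicity.

For part 3, compare $h$ with $ab$ using Lemma 1. The first order term $\int\psi'(b)\,\partial_a(h-ab)+\psi'(a)\,\partial_b(h-ab)$ vanishes, so
$$\int_Q\mathrm{Br}(h_a,b)+\mathrm{Br}(h_b,a)\le CN^2\log(2N).$$
We have $\mathrm{Br}(x,x_0)\ge2(x-x_0)^2/N$. For $x\in\{0,N\}$ we also have $\mathrm{Br}(x,x_0)\ge\min(x_0,N-x_0)$. A set of either kind in part 3 with area $\theta N^2$ therefore contributes at least $c\theta^2N^3$. ∎

## 5. A Barrier at the Corner

We now also use the coordinates $t=b-a$ and $y=a+b$. The constant Jacobian plays no role. Let
$$J\nabla g=(g_b,-g_a)=(g_t+g_y,\;g_t-g_y),\qquad\mathbf 1=(1,1).$$
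The magnetic tension density is
$$\rho(J\nabla g-\mathbf 1)=F(g_t,g_y),\qquad F(p,q):=\rho(p+q-1,\;p-q-1).$$
The shift by $\mathbf 1$ makes the zero function frozen. By Lemmas 2 and 3, $F$ is convex, $C^1$, nonnegative, even in $q$ and zero near the origin. Since $F(p,0)\le F(p,q)$, Lemma 2 also gives
$$F(p,q)=0\ \Longrightarrow\ p<\tfrac23.\tag{4}$$

A *solution* is a Lipschitz function $g$ with $\operatorname{div}\nabla F(\nabla g)=0$ weakly. Equivalently, it minimizes $\int F(\nabla g)$ on bounded subdomains among Lipschitz functions with the same boundary values.

We use two standard facts. If two solutions are ordered on the boundary, their maximum is a solution. A uniform limit of equi-Lipschitz solutions is a solution, even when the integrands vary and converge locally uniformly.

### 5.1 Homogeneous Solutions

The strong maximum principle is not available for a general convex $F$. The next lemma replaces it. Its proof uses Noether's identity and hence the variational structure. For monotone fields that are not gradients, Lipschitz solutions can be singular [LL].

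**Lemma 6.** *Let $F$ be convex and $C^1$. Let $U=t\,\gamma(y/t)$ be a solution in a sector $\{t>0,\ y/t\in I\}$, where $I$ is an open interval. Then $j=\nabla F(\nabla U)$ is constant.*

*Proof.* Write $v=y/t$, $q=\gamma'$ and $j=(\alpha,\beta)$, so that $\nabla U=(\gamma-vq,\,q)$. Let $U^\delta(t,y)=U(t,y+\delta)$. For a test function $\varphi\ge0$, convexity and the equation give
$$\int\varphi\,\big(F(\nabla U^\delta)-F(\nabla U)\big)\ge-\int(U^\delta-U)\,j\cdot\nabla\varphi .$$
Divide by $\delta$ and let $\delta\to0$ from both sides. We find that $(q\alpha,\;q\beta-F)$ is divergence free.

A field $(X_1,X_2)$ depending only on $v$ is divergence free exactly when $(vX_1-X_2)'=X_1$. Hence the functions
$$m=v\alpha-\beta,\qquad e=qm+F(\nabla U)=\alpha\gamma-F^*(j)$$
satisfy $m'=\alpha$ and $e'=q\alpha$. Here $F^*$ is the Legendre transform of $F$.

Denote values at $v_0$ and $v_1$ by subscripts. For almost all $v_0,v_1$,
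$$\begin{aligned}
F(\nabla U_0)+F^*(j_1)-j_1\cdot\nabla U_0&=-(e_1-e_0)+q_0(m_1-m_0)+\alpha_1(\gamma_1-\gamma_0)-\alpha_1q_0(v_1-v_0)\\
&=\int_{v_0}^{v_1}(\alpha_1-\alpha)(q-q_0)\,dv .
\end{aligned}$$
The left side is nonnegative, and since $F$ is $C^1$ it vanishes only if $j_0=j_1$. By compactness it is at least $\eta(|j_1-j_0|)$, for some continuous increasing $\eta$ that vanishes only at $0$. In particular $j$ has a continuous representative.

Fix $[v_-,v_+]\subset I$ and let $\bar q$ be the essential supremum of $q$ there. Choose points $v_0$ of this interval with $q_0\to\bar q$ and $v_0\to v_*$. In the limit,
$$\eta\big(|j(v_1)-j(v_*)|\big)\le\int_{v_*}^{v_1}(\alpha(v_1)-\alpha)(q-\bar q)\,dv\qquad\text{for all }v_1\in[v_-,v_+].$$
If $v_1$ maximizes $\alpha$ on $[v_*,v_+]$, the right side is nonpositive. So $j(v_1)=j(v_*)$ and $\alpha(v_+)\le\alpha(v_*)$. If $v_1$ minimizes $\alpha$ on $[v_-,v_*]$, it is again nonpositive, so $\alpha(v_-)\ge\alpha(v_*)$.

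Thus $\alpha(v_-)\ge\alpha(v_+)$. The essential infimum of $q$ gives the reverse inequality. So $\alpha$ is constant, and then $\beta=v\alpha-m$ is constant too. ∎

### 5.2 Construction of the Barrier

Let $T_\ell=\{0<t<y<\ell\}$. Its side $t=y$ lies on the boundary $a=0$ of the Aztec diamond. Its side $t=0$ lies on the mirror line through the corner.

**Proposition 7.** *For every $\Lambda>0$ there is $r_0>0$ with the following property. For every finite $N$ there are $r\in[r_0,\frac12]$ and a solution $W\ge0$ in $T_1$ such that*
$$W=\Lambda t\ \text{ on }\{y=1\},\qquad W\le\tfrac23t+\tfrac r{50}\ \text{ on }\{0\le a\le b\le r\}.$$

*Proof.* First fix $N\le\infty$. Let $D\supset T_1$ be the convex quadrilateral with $(t,y)$-vertices $(0,0)$, $(0,1)$, $(1,1)$ and $(1,\frac12)$. Put $\Theta=\Lambda\min(t,\,2y-t)$.

On $\partial D$ the concave function $\Theta$ agrees with the convex function $\Lambda(t+2y-2)_+$. So the boundary data satisfy the bounded slope condition with constant $3\Lambda$. Apply the Hilbert–Haar theorem [G, Chapter 1] to $F+\epsilon|\cdot|^2$ and let $\epsilon\to0$. This gives a $3\Lambda$-Lipschitz solution in $D$ that equals $\Theta$ on $\partial D$ and lies between $0$ and $\Theta$. The set of all such solutions is compact and closed under maxima. Let $W$ be its largest element.

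For $R>1$ put $W_R=R\,W(\cdot/R)$. On $\partial D$ we have $W_R\le\Theta=W$. So $\max(W_R,W)$ belongs to the same set, and $W_R\le W$ in $D$. By scaling, $W_R$ decreases in $R$. Its limit $U$ is a solution in $\{0<t<2y\}$. It is homogeneous of degree one and satisfies $0\le U\le\Theta$. By Lemma 6 its flux $j=(\alpha,\beta)$ is constant.

We claim that $j=0$. Suppose $\beta\ne0$. As $F$ is convex, $C^1$ and even in $q$, the derivative $U_y$ has the sign of $\beta$ and is bounded away from zero. This contradicts $0\le U\le\Lambda t$. So $\beta=0$, and
$$\alpha\,U_t=F(\nabla U)+F^*(j)\ge0 .$$
If $\alpha\neq0$, then $U$ is monotone in $t$. It vanishes at $t=0$ and at $t=2y$, so $U=0$. Then $j=\nabla F(0)=0$, a contradiction.

Since $j=0$, we have $F(\nabla U)=0$. By (4), $U\le\frac23t$. Hence for some $r=r_N\le\frac12$,
$$W\le\tfrac23t+\tfrac r{100}\quad\text{on }\{0\le a\le b\le r\}.$$

Finally let $N\to\infty$. By Lemma 3, every subsequential limit of the functions $W$ belongs to the set defined for $N=\infty$. It therefore lies below the largest element of that set. So $r=r_\infty$ works, with $r/50$ in place of $r/100$, for all but finitely many $N$. ∎

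## 6. Proof of Freezing in the Limit Shape

Fix a finite $N$. Let $T=T_N$, which is one of the four triangles cut out of $Q$ by its diagonals, and let $\lambda=1+\log N$. Let $X$ be the set of Lipschitz functions on $T$ with $g=0$ on $\{t=0\}$ and $g=\lambda t$ on $\{y=N\}$. The magnetic tension functional is
$$I(g)=\int_T\rho(\xi),\qquad \xi=J\nabla g-\mathbf 1 .$$
We work with minimizing sequences, so no regularity of a minimizer is needed.

### 6.1 Duality

**Lemma 8.** *For every limit shape $h$ and every $g\in X$,*
$$I(g)-\inf_XI=\int_T\Gamma,\qquad \Gamma:=\rho(\xi)+\sigma(\nabla h)-\xi\cdot\nabla h\ \ge0 .$$

*Proof.* Let $m$ be the minimum of $\int_T\hat\sigma(\nabla f)$ over functions $f$ that vanish on $\{a=0\}$. Such an $f$ extends to an admissible function on $Q$ by the reflections
$$f(a,b)=f(b,a),\qquad f(a,b)=f(N-b,N-a)+N(a+b-N).$$
Both preserve $\hat\sigma$. Each of the four triangles therefore contributes exactly $m$ to a limit shape, and $\int_T\hat\sigma(\nabla h)=m$.

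Write $g=\lambda t+\varphi$, where $\varphi$ vanishes on $\{t=0\}\cup\{y=N\}$. A field $s\in L^\infty(T;\Delta)$ satisfies $\int s\cdot J\nabla\varphi=0$ for all such $\varphi$ exactly when it is the gradient of a function vanishing on $\{a=0\}$. The set $L^\infty(T;\Delta)$ is convex and weak-$*$ compact. Sion's minimax theorem [Si] gives
$$m=\sup_\varphi\min_s\int_T\big(\hat\sigma(s)-s\cdot J\nabla\varphi\big)=-\inf_XI .$$
Since $\xi=(\log N)\mathbf 1+J\nabla\varphi$, we also have $\int_T\Gamma=I(g)+m$. ∎

**Lemma 9.** *Let $W\ge0$ be a solution in $T_\ell\subset T$. Let $g\in X$ satisfy $g\le W$ on $\{y=\ell\}$. Replacing $g$ by $\min(g,W)$ in $T_\ell$ does not increase $I$.*

*Proof.* The equation says that $\nabla\rho(J\nabla W-\mathbf 1)$ is curl free. So it equals $\nabla H$ for a Lipschitz function $H$. This function is nondecreasing in $b$, because $\rho$ is nondecreasing in each variable.

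The function $\varphi=(g-W)_+$ vanishes on $\{t=0\}$ and on $\{y=\ell\}$. By convexity and Stokes' theorem, $I$ decreases by at least
$$\int_{T_\ell}\nabla H\cdot J\nabla\varphi=\int_{\{a=0\}}\varphi\,H_b\,db\ \ge0 .\qquad∎$$

**Lemma 10.** *There is an absolute constant $\Lambda$ such that $I$ has a minimizing sequence $g_i\ge0$ with $g_i\le\Lambda t+o(1)$ uniformly on $\{y=1\}$.*

*Proof.* Replacing $g$ by $g_+$ does not increase $I$, since $F\ge0=F(0)$. By Lemma 9 with $W=\lambda t$ we may also assume $g\le\lambda t$. This settles the case $N<6$.

Let $N\ge6$. We first arrange that $g$ is nondecreasing in $y$. Extend it to $y<t$ by $(g(t,t)-L(t-y))_+$. The extension is positive on a set of area $O(1/L)$. On this set both components of $\xi$ are bounded above uniformly in $L$. The added energy therefore tends to zero as $L\to\infty$.

Now reflect evenly across $y=N$ and take the Steiner symmetrization in $y$ about this line. It is a uniform limit of polarizations [BS], and these preserve $\int F(\nabla g)$ because $F$ is even in $q$. So the symmetrized function is Lipschitz and has no larger energy. Its restriction to $T$ lies in $X$ and is nondecreasing in $y$.

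Next apply Lemma 8 with $h=h_*$ on the rectangle $0<t<1$, $1<y<2$. There $s=\nabla h_*\in[0,N/2]^2$, so $s+\mathbf 1\in[0,2N/3]^2$. From $\rho(\xi)\ge\xi\cdot(s+\mathbf 1)-\sigma(s+\mathbf 1)$ and Lemma 1 we get
$$2(g_t-1)\le\Gamma+\sigma(s+\mathbf 1)-\sigma(s)\le\Gamma+C(1+s_1+s_2).$$
Note that $s_1+s_2=2\,\partial_yh_*$. Integrating, and using monotonicity in $y$, we obtain for $0\le t\le1$
$$g(t,1)\le\int_1^2g(t,y)\,dy\le C\big(1+h_*(2,2)\big)\,t+C\int_T\Gamma .$$
The coefficient of $t$ is bounded by (3). The last term tends to zero along a minimizing sequence. ∎

### 6.2 Extension to the Frozen Region

*Proof of Theorem 1, part 1.* Take $\Lambda$ and $g_i$ from Lemma 10, and $W$ and $r$ from Proposition 7. Apply Lemma 9 to $W$ plus a constant that tends to zero. We may then assume that for large $i$
$$0\le g_i\le\tfrac23t+\tfrac r{40}\quad\text{on }S=\{0\le a\le b\le r\}.$$

Consider the maximum of two planes
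$$\phi=\max\big(0,\ \tfrac34b+2a-\tfrac r{20}\big).$$
The field $J\nabla\phi-\mathbf 1$ takes the values $(-1,-1)$ and $(-\frac14,-3)$. By Lemma 2, $\rho$ vanishes at both. On the side $b=r$ of $S$ we have
$$\phi\ge\tfrac7{10}r>\tfrac23r+\tfrac r{40}\ge g_i .$$
So we can replace $g_i$ by $\min(g_i,\phi)$ in $S$. The new function lies in $X$ and has no larger energy. It vanishes on $S_0=\{0\le a\le b\le r/60\}$, because $\phi$ does.

Let $h$ be any limit shape. On $S_0$ the function $\Gamma$ of Lemma 8 does not depend on $i$, and its integral tends to zero. Hence $\Gamma=0$ there, which means
$$\nabla h=\nabla\rho(-\mathbf 1)=0\quad\text{a.e. on }S_0 .$$
The same applies to the limit shape $h(b,a)$. So $h=0$ on $[0,r_0/60]^2$, and $r_0$ is an absolute constant. ∎

## 7. Freezing on the Lattice Scale

We return to lattice units, and constants may now depend on $N$. Let $K(r)$ be the largest height of a face with $y\le r+2$. The height increases with $y$, so $K(r)$ is determined by the heights in $\{y\ge r\}$.

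**Lemma 11.** *Let $r$ and $m$ be even with $8\le m\le r\le n-4$. Let $\delta\ge8$ and $k,l\ge1$. Then*
$$\mathbb P\big(K(r)\le k,\ K(r-km-\delta)\ge l\big)\le\exp\Big(Ckn\,\frac{\log m}m-c\,l\,\frac{\delta^2}n\Big).$$

*Proof.* Consider a second system of $k$ paths running from $t=-2r$ to $t=2r$. They start and end at the levels $y=r-im$ for $1\le i\le k$, and are confined to $y\le r-4$. The height of this system is nonnegative and equals $k$ on $\{y\ge r\}$.

Condition the original system on its heights in $\{y\ge r\}$, and suppose $K(r)\le k$. By (F2) the second system dominates it in $\{y<r\}$. It therefore suffices to bound the probability that each of the $l$ paths of the second system nearest the corner moves by at least $\delta-4$.

Choose $z>0$ with $2z+z^2/N=1$. Multiply the weight of each step by $z$ raised to its increment in $t$. A single path then has the weight of a symmetric random walk. By (1) and Azuma's inequality, our event has weight at most $\exp(-c\,l\,\delta^2/n)$.

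For a lower bound on the partition function, split the time interval into $O(n/m)$ pieces of even length at most $m/2$. Require every walk to be back at its initial level after each piece. The walks then occupy disjoint corridors, so equality holds in (1). Each return has probability at least $c/m$. The partition function is thus at least $\exp(-Ckn\log m/m)$. ∎

*Proof of Theorem 2.* We iterate the lemma in the manner of De Giorgi. Fix small $\theta>0$ and $\epsilon_0>0$. Put $\epsilon_i=2^{-i}\epsilon_0$ and $k_i=\lfloor\epsilon_i^4n\rfloor$.

Let $R_0$ be an even lattice level that corresponds to a rescaled level between $c_1$ and the constant of Theorem 1. By that theorem and (F3), $K(R_0)\le k_0$ outside an event of probability $e^{-cn^2}$.

At step $i$ apply Lemma 11 with
$$k=k_i,\qquad l=k_{i+1}+1,\qquad m\approx\epsilon_i^{-2},\qquad\delta\approx\epsilon_i^{1/4}n,$$
where $m$ and $\delta$ are rounded to even integers. Set $R_{i+1}=R_i-km-\delta$. For small $\epsilon_0$ the exponent is at most
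$$C\epsilon_i^5n^2-c\,\epsilon_i^{9/2}n^2\le-\epsilon_i^5n^2 .$$
Outside the corresponding event, $K(R_i)\le k_i$ implies $K(R_{i+1})\le k_{i+1}$.

Stop at the first $i$ with $\epsilon_i^5n\le\theta^3$. The $O(\log n)$ earlier steps each fail with probability at most $e^{-\theta^3n}$. Apply the lemma once more with $l=1$ and $\delta\approx\theta n$. The exponent is now at most $C\theta^3n-c\theta^2n$, which is a negative multiple of $n$ for small $\theta$.

So $K=0$ at the final level with probability at least $1-e^{-c_2n}$. In total the level has decreased by at most $C(\epsilon_0^{1/4}+\theta)n$, which is an arbitrarily small multiple of $n$. ∎

*Proof of Theorem 3.* Log-concavity gives
$$\kappa:=\frac{u(1)\,u(N-1)}{u(0)\,u(N)}\ge1 .$$
Use the site weight
$$w=\frac{u(M_0)\,u(M_1)\,u(M_2)\,u(M_3)}{u(N)\,u(0)^3}\,\kappa^{-k-M_3}.$$
Again by log-concavity, $w\le\kappa^{-M_3}$, with equality for $k\le1$. This is (1) with $\kappa$ in place of $N$. Make the same substitution in $\hat\sigma$, in $\lambda$ and in the equation for $z$.

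Lemma 2, the differentiability in Lemma 3, Proposition 7 for one fixed $F$, and Lemmas 8, 9 and 11 use only (1), convexity of the potential and the lattice symmetries. In place of Lemma 10 we use the bound $g\le(1+\log\kappa)t$ from the first paragraph of its proof. Section 6.2 and the proof of Theorem 2 then apply unchanged. ∎
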